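\documentclass{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{warn}[equation]{Warning}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
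\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\K}{K}

\begin{document}

\title{When does Hochschild cohomology commute with adic completion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaul proved that $\Ext^n_{A\otimes_{\kk}A}(A,M)$ commutes with adic completion when $A$ is flat over $\kk$ and $A\otimes_{\kk}A$ is noetherian. He deduced the same for classical Hochschild cohomology over a field, and at maximal ideals of projective algebras. We remove flatness from the first result, and extend the second to arbitrary finitely generated bimodules, to large classes of non-maximal ideals, and to algebras which need not be flat. We also show that the classical statement is false without extra hypotheses, already for the integral group ring of the group of order two. Over a noetherian ring $\kk$, it holds for all flat algebras of finite type exactly when $\kk$ is artinian, and for all algebras of finite type exactly when $\kk$ is an artinian principal ideal ring.
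\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Rings and algebras are commutative with $1$, except for endomorphism rings and square-zero extensions.

\setcounter{section}{-1}
\section{Introduction}

The Hochschild cohomology $\HH^n(A/\kk,M)$ of a $\kk$-algebra $A$ is defined by $\kk$-multilinear cochains \cite{Ho1}. It agrees with $\Ext^n_{A^e}(A,M)$, where $A^e=A\otimes_{\kk}A$, if $A$ is projective over $\kk$. Completion does not preserve projectivity: $\kk[[t]]$ is never projective over a noetherian ring $\kk$ of positive dimension \cite[Theorem 2.1]{BF}. So there are two theories to compare with completion.

Let $A$ be flat over $\kk$ with $A^e$ noetherian, let $\fa\subseteq A$ be an ideal, and let $M$ be a finitely generated $A^e$-module. Shaul \cite[Theorem 4.13]{Sh1} proved that
\begin{equation}\label{eq:ext}
\Lambda_{\fa}\Ext^n_{A^e}(A,M)\cong \Ext^n_{\hA\otimes_{\kk}\hA}(\hA,\hM).
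\end{equation}
He obtained the classical counterpart
\begin{equation}\label{eq:hh}
\Lambda_{\fa}\HH^n(A/\kk,M)\cong \HH^n(\hA/\kk,\hM)
\end{equation}
in two cases: when $\kk$ is a field; and, using work of Buchweitz and Flenner \cite{BF}, when $A$ is projective, $\fa$ is maximal and $M$ is a symmetric bimodule. The later results known to us concern derived theories. In \cite{Sh2}, the Shukla cohomology of a complete algebra is identified with its completed variant, without flatness or noetherian hypotheses. Gao \cite{Ga} proves a completion theorem for derived Hochschild cochains in solid modules, for rings essentially of finite type over $\Z$. Neither addresses \eqref{eq:hh}.

One would like \eqref{eq:hh} to hold with no extra hypothesis. It does not. If $A$ is the integral group ring of the group of order two and $\fa$ is its augmentation ideal, then
\[
\Lambda_{\fa}\HH^2(A/\Z,A)\cong(\Z/2)^2,\qquad \HH^2(\hA/\Z,\hA)\cong\Z/2 .
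\]
In this paper we prove \eqref{eq:hh} under much weaker hypotheses than before, and show in what sense they cannot be improved. We use three notions.
\begin{itemize}
\item A $\kk$-module has \emph{bounded type} if it is a direct summand of a direct sum of copies of one finitely presented module. Projective modules and finitely presented modules have bounded type. So does every module over an artinian principal ideal ring.
\item A noetherian $\kk$-algebra $R$ is \emph{vertical} if any two primes $\fp\subseteq\fq$ of $R$ lie over the same prime of $\kk$. That is, each connected component of $\Spec R$ lies in a fibre. This holds if $R$ is artinian, or if $\dim\kk=0$.
\item An ideal $\fb\subseteq A$ is \emph{split} if the $\fb$-adic topology is defined by a descending chain of ideals which are $\kk$-linear direct summands of $A$. Examples are the zero ideal, an ideal with all $A/\fb^j$ projective, and the irrelevant ideal of a noetherian $\mathbb{N}$-graded $\kk$-algebra.
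\end{itemize}

Section \ref{sec:prel} collects preliminaries. In Section \ref{sec:bar} we compare the bar resolutions of $A$ and $\hA$, and reduce this comparison to a question about the $\kk$-module structure of one Koszul complex. A first consequence is Theorem \ref{thm:point}, which assumes nothing about the map $\kk\to A$:

\begin{thm}
Let $A$ be a noetherian $\kk$-algebra, let $\fa$ be an ideal with $A/\fa$ artinian, and let $M$ be a finitely generated $A$-module. Then for all $n$,
\[
\HH^n(\hA/\kk,\hM)\cong\HH^n(A/\kk,\hM)\cong\varprojlim_j\HH^n(A/\kk,M/\fa^jM).
\]
\end{thm}

Section \ref{sec:main} contains the main result (Theorems \ref{thm:ext} and \ref{thm:main}).

\begin{thm}\label{thm:intro}
Let $A$ be a $\kk$-algebra, not necessarily flat, such that $A^e$ is noetherian. Let $\fa\subseteq A$ be an ideal and let $M$ be a finitely generated $A^e$-module. Then there is a functorial isomorphism \eqref{eq:ext} for all $n$. There is also a functorial isomorphism \eqref{eq:hh} for all $n$ in each of the following cases:
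\begin{enumerate}
\item $A$ has bounded type and $A/\fa$ is vertical.
\item $A$ has bounded type and $\fa=\fc A+\fb$, where $\fc$ is any ideal of $\kk$ and $\fb$ is split.
\item $A$ is flat and finitely presented over $\kk$ with geometrically normal fibres (for instance, smooth), and $A/\fa$ is vertical.
\end{enumerate}
\end{thm}

Both cases of \eqref{eq:hh} in \cite{Sh1} are instances of (1). In fact we only need $A$ and $M$ to be noetherian and the cohomology modules of $A$ to be finitely generated. This admits all noetherian $F$-finite $\mathbb{F}_p$-algebras, with coefficients in finitely generated modules.

Section \ref{sec:sharp} is devoted to optimality. Let us say that $(A,\fa)$ has the \emph{completion property} if the natural comparison maps \eqref{eq:maps} give an isomorphism \eqref{eq:hh} of finitely generated $\hA$-modules, for all $n$ and all finitely generated $A^e$-modules $M$.

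\begin{thm}\label{thm:sharp}
Let $\kk$ be a noetherian ring, and consider pairs $(A,\fa)$ with $A$ of finite type over $\kk$.
\begin{enumerate}
\item All such pairs have the completion property if and only if $\kk$ is an artinian principal ideal ring.
\item All pairs with $A$ flat have it if and only if all pairs with $A$ free have it, if and only if $\kk$ is artinian.
\item Suppose $\kk$ is Jacobson (for instance, $\kk=\Z$), and fix a $\kk$-algebra $R$ of finite type. All pairs with $A$ free and $A/\fa\cong R$ have the completion property if and only if $R$ is vertical.
\end{enumerate}
\end{thm}

We also show that \eqref{eq:hh} can fail for a polynomial ring in two variables. We do not obtain a necessary and sufficient condition for an individual pair $(A,\fa)$.

\begin{warn}
The symbol $\HH$ always refers to the classical cochain complex. The abstract of \cite{Sh1} uses it in a statement about all flat algebras, where it has to be read as $\Ext_{A^e}$. Our counterexamples contradict none of the theorems of that paper.
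\end{warn}

\section{Preliminaries on completion, bounded type and Hochschild cohomology}\label{sec:prel}

We fix a ring $\kk$ and write $\otimes$ for $\otimes_{\kk}$. Given a noetherian $\kk$-algebra $A$, an ideal $\fa$ and an $A^e$-module $M$, we put
\[
\hA=\Lambda_{\fa}(A)=\varprojlim A/\fa^j,\qquad I=\fa\otimes A+A\otimes\fa,\qquad \hM=\varprojlim M/I^jM .
\]
Then $\hM$ is an $\hA\otimes\hA$-module. We regard $A$-modules as symmetric bimodules.

\subsection{Completion and Koszul complexes}

Let $S$ be a ring. For a finite sequence $\be$ in $S$ and a complex $Y$, we denote the Koszul complex by $\K(\be;Y)$. Its homology is killed by $\be$.

An $S$-module $L$ is \emph{derived $e$-complete} if the endomorphism $(l_n)\mapsto(l_n-el_{n+1})$ of $\prod_{n\ge0}L$ is bijective. Such modules are closed under products, kernels, cokernels and extensions, hence under inverse limits and the functors $\Hom_S(U,-)$. A module killed by a power of $e$ is derived $e$-complete. So $\hM$ is derived $e$-complete for all $e\in I$. The following facts are standard; see \cite{PSY} for the general theory.

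\begin{lem}\label{lem:nak}
\begin{enumerate}
\item If $L$ is derived $e$-complete, then $1-e$ acts bijectively on $L$.
\item If $\K(\be;Y)$ is acyclic and the homology of $Y$ is derived $e_i$-complete for every $i$, then $Y$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
The defining bijection commutes with the shift. It therefore restricts to a bijection on constant sequences, which gives (1). For (2), induction reduces us to a single element $e$. Then $e$ acts bijectively on each homology module $L$. For $l\in L$, the sequence $(e^{-n}l)$ is in the kernel of the defining bijection, so $l=0$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $A$ be noetherian, let $\ba$ generate $\fa$, and let $C$ be the cone of $\K(\ba;A)\to\K(\ba;\hA)$. Then $L\otimes_AC$ is acyclic for every $A$-module $L$. In particular, $T\otimes C$ is acyclic for every $\kk$-module $T$.
\end{lem}
\begin{proof}
Let $H$ be the homology of $\K(\ba;L)$. Since $\hA$ is flat over $A$, the map induced on homology is $H\to H\otimes_A\hA$. It is bijective because $\fa H=0$.
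\end{proof}

We use two more general facts. First, a complex $X$ is contractible if $\Hom(T,X)$ is acyclic for all modules $T$, or if $\Hom(X,T)$ is. Second, if a tower of complexes is Mittag-Leffler in each degree and has pro-zero homology, then its limit is acyclic \cite[Theorem 3.5.8]{We}.

\subsection{Modules of bounded type}

Let $\Add(V)$ be the class of direct summands of direct sums of copies of $V$. The next lemma is a form of Kelly's ghost lemma \cite{Ke}.

\begin{lem}\label{lem:ghost}
Let $Y$ be a complex with terms in $\Add(V)$, concentrated in $\ell$ consecutive degrees. Let $Y\to X^0\to\dots\to X^{\ell}$ be chain maps such that each $X^i\to X^{i+1}$ induces zero on the homology of $\Hom(V,-)$. Then $Y\to X^{\ell}$ is null-homotopic. In particular, if $\Hom(V,Y)$ is acyclic then $Y$ is contractible.
\end{lem}
\begin{proof}
The term of lowest homological degree is a subcomplex $Y_0\subseteq Y$, and $Y_0\to X^1$ is null-homotopic. So up to homotopy $Y\to X^1$ factors through $Y/Y_0$, and we use induction on $\ell$. For the last claim take identity maps.
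\end{proof}

\begin{lem}\label{lem:colim}
Let $\kk'$ be a finite product of local rings with nilpotent maximal ideals, and let $V$ be a finitely presented $\kk'$-module. Then $\Add(V)$ is closed under filtered colimits.
\end{lem}
\begin{proof}
Let $\fn$ be the radical of $\kk'$ and let $\Gamma=\End(V)$. The endomorphisms with image in $\fn V$ form a nilpotent ideal of $\Gamma$. The quotient is a $\kk'/\fn$-subalgebra of $\End(V/\fn V)$, so it is artinian. Hence flat $\Gamma$-modules are projective \cite[Theorem P]{Ba}.

For $Y\in\Add(V)$, the $\Gamma$-module $\Hom(V,Y)$ is projective and $\Hom(V,Y)\otimes_{\Gamma}V\to Y$ is bijective. Now let $Y$ be a filtered colimit of such modules. As $V$ is finitely presented, this map is still bijective, and $\Hom(V,Y)$ is flat, hence projective. Thus $Y\in\Add(V)$.
\end{proof}

\subsection{Hochschild cohomology}

For $A$-modules $L,L'$, let $\B(L,A,L')$ be the two-sided bar complex, with terms $L\otimes A^{\otimes p}\otimes L'$. If $L'$ is a complex, we take the total complex. The augmentations $\B(A,A,L')\to L'$ and $\B(L,A,A)\to L$ are homotopy equivalences over $\kk$. With $\B(A)=\B(A,A,A)$, we have by definition
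\[
\HH^n(A/\kk,M)=H^n\Hom_{A^e}(\B(A),M)=H^n\Hom_{\kk}(A^{\otimes\bullet},M).
\]
The two actions of $A$ on this module agree.

A module over a $\kk$-algebra $S$ is \emph{induced} if it has the form $S\otimes T$. Any two $\kk$-split resolutions of an $S$-module by induced modules are homotopy equivalent over $S$ \cite{Ho2}.

Since $\hA$ acts on $\hM$, there are natural $\hA$-linear maps
\begin{equation}\label{eq:maps}
\hA\otimes_A\HH^n(A/\kk,M)\xrightarrow{\ \alpha\ }\HH^n(A/\kk,\hM)\xleftarrow{\ \rho\ }\HH^n(\hA/\kk,\hM),
\end{equation}
where $\rho$ restricts cochains. If $\HH^n(A/\kk,M)$ is finitely generated and both maps are bijective, we obtain \eqref{eq:hh}.

\section{The bar resolution and change of algebra}\label{sec:bar}

This section studies $\rho$. Everything rests on the following criterion.

\begin{prop}\label{prop:key}
Let $A\to A'$ be a map of $\kk$-algebras, let $\ba$ be a finite sequence in $A$, and let $C$ be the cone of $\K(\ba;A)\to\K(\ba;A')$. Let $N$ be an $A'\otimes A'$-module which is derived $(1\otimes a_i)$-complete for all $i$. Assume that $\Hom_{\kk}(T\otimes C,N)$ is acyclic for every $T$ of the form $A^{\otimes p}\otimes A'^{\otimes q}$, with $p,q\geq0$. Then the restriction map
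\[
\HH^n(A'/\kk,N)\to\HH^n(A/\kk,N)
\]
is bijective for all $n$.
\end{prop}
\begin{proof}
Call a non-negatively graded chain complex $X$ of $\kk$-modules \emph{negligible} if $\Hom_{\kk}(T\otimes X,N)$ is acyclic for all such $T$. Contractible complexes are negligible. So is the total complex of a first quadrant double complex with negligible columns. Maps with negligible cone satisfy the two-out-of-three property.

Put $K=\K(\ba;A)$ and $K'=\K(\ba;A')$, and consider
\[
\B(A',A,K)\xrightarrow{\ \beta\ }\B(A',A,K')\xrightarrow{\ \gamma\ }\B(A',A',K')\xrightarrow{\ \varepsilon\ }K'.
\]
The cone of $\varepsilon$ is negligible. The composite $\varepsilon\gamma\beta$ is the augmentation $\B(A',A,K)\to A'\otimes_AK$. Its cone is negligible because each term of $K$ is free over $A$. The cone of $\beta$ is $\B(A',A,C)$, whose columns $A'\otimes A^{\otimes p}\otimes C$ are negligible by assumption. Hence the cone $X$ of $\gamma$ is negligible.

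Let $S=A'\otimes A'$. Each term $X_p$ is an induced $S$-module, so $\B(S,S,X_p)\to X_p$ is a homotopy equivalence over $S$. Therefore $\Hom_S(X,N)$ is quasi-isomorphic to $\Hom_S(\B(S,S,X),N)$. The latter comes from a first quadrant double complex with acyclic columns $\Hom_{\kk}(S^{\otimes q}\otimes X,N)$. So $\Hom_S(X,N)$ is acyclic.

Let $D$ be the cone of $\B(A',A,A')\to\B(A')$, and let $Y=\Hom_S(D,N)$. Up to a shift, $Y$ is the cone of the restriction map on cochains. Since $X=\K(1\otimes\ba;D)$, self-duality of the Koszul complex shows that $\K(1\otimes\ba;Y)$ is acyclic. The terms of $Y$, and hence its cohomology, are derived $(1\otimes a_i)$-complete. By Lemma \ref{lem:nak}(2), $Y$ is acyclic.
\end{proof}

\begin{thm}\label{thm:point}
Let $A$ be a noetherian $\kk$-algebra, let $A/\fa$ be artinian, and let $M$ be a finitely generated $A$-module. Then for all $n$ the map $\rho$ is bijective, and so is
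\[
\HH^n(A/\kk,\hM)\to\varprojlim_j\HH^n(A/\kk,M/\fa^jM).
\]
\end{thm}
\begin{proof}
The ring $\hA$ is a finite product of complete noetherian local rings. Let $(-)^{\vee}$ be its Matlis duality functor. For a finitely generated $\hA$-module $N$ we have $N=N^{\vee\vee}$, so $\Hom_{\kk}(T,N)=(N^{\vee}\otimes T)^{\vee}$ for every $\kk$-module $T$. Thus
\[
\Hom_{\kk}(T\otimes C,\hM)=(\hM^{\vee}\otimes T\otimes C)^{\vee}
\]
is acyclic by Lemma \ref{lem:cone}, and Proposition \ref{prop:key} applies.

The same identity shows that $\HH^n(A/\kk,N)$ is dual to the Hochschild homology module $\HH_n(A/\kk,N^{\vee})$. Since $\hM^{\vee}=\varinjlim(M/\fa^jM)^{\vee}$ and homology commutes with filtered colimits, the second claim follows.
\end{proof}

If $M$ is a noetherian $A^e$-module, then $A^e/\Ann(M)$ is a noetherian ring. So the Artin--Rees lemma is available for $M$ even when $A^e$ is not noetherian. The next proof follows the pattern of \cite[Theorem 2.3]{BF}, where flat modules are made free over nilpotent thickenings of a point before passing to the limit.

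\begin{prop}\label{prop:vertical}
Let $A$ be a noetherian $\kk$-algebra which is flat or of bounded type. Let $A/\fa$ be vertical, and let $M$ be a noetherian $A^e$-module. Then $\rho$ is bijective for all $n$.
\end{prop}
\begin{proof}
There is a finitely presented $\kk$-module $V$ such that $A$ is a filtered colimit of modules in $\Add(V)$. In the flat case take $V=\kk$, by Lazard's theorem. By the same theorem, $\hA$ is a filtered colimit of finite free $A$-modules. Let $C$ be as in Lemma \ref{lem:cone}.

Each connected component of $\Spec(A/\fa^j)$ lies over a single prime $\fp$ of $\kk$. The image of $\fp$ in the corresponding factor of $A/\fa^j$ generates a nilpotent ideal. So $\kk\to A/\fa^j$ factors through a finite product $\kk_j$ of rings of the form $\kk_{\fp}/\fp^r\kk_{\fp}$. Put $V_j=\kk_j\otimes V$. By Lemma \ref{lem:colim}, both $\kk_j\otimes A$ and $\kk_j\otimes\hA$ lie in $\Add(V_j)$. As $V_j$ is finitely presented and $C$ consists of flat $A$-modules, the complex
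\[
\Hom_{\kk_j}(V_j,\kk_j\otimes C)=\Hom_{\kk_j}(V_j,\kk_j\otimes A)\otimes_AC
\]
is acyclic by Lemma \ref{lem:cone}. Hence $\kk_j\otimes C$ is contractible, by Lemma \ref{lem:ghost}.

Let $T=A^{\otimes p}\otimes\hA^{\otimes q}$. The module $M_j=M/I^jM$ is a $\kk_j$-module through the left action of $A/\fa^j$, so $\Hom_{\kk}(T\otimes C,M_j)$ is acyclic. To apply Proposition \ref{prop:key} to $\hM=\varprojlim M_j$, it remains to show that the tower $\Hom_{\kk}(Y,M_j)$ is Mittag-Leffler for each term $Y$ of $T\otimes C$.

Let $W=V^{\otimes(p+q+1)}$, so that $\kk_j\otimes Y\in\Add(\kk_j\otimes W)$ for all $j$. A finite presentation of $W$ exhibits $\Hom_{\kk}(W,M)$ as the kernel of an $A^e$-linear map $u\colon M^r\to M^s$. By Artin--Rees there is $c$ such that
\[
u(M^r)\cap I^{m+c}M^s\subseteq u(I^mM^r)\quad\text{for all }m.
\]
Thus the reduction modulo $I^m$ of any map $W\to M_{m+c}$ lifts to $M$. Now let $j\ge m+c$. A map $Y\to M_{m+c}$ extends $\kk_j$-linearly to $\kk_j\otimes Y$, and then to a direct sum of copies of $\kk_j\otimes W$. Working on each copy, we see that its reduction modulo $I^m$ lifts to $M_j$. This is the Mittag-Leffler condition.
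\end{proof}

\begin{prop}\label{prop:split}
Let $A$ be a noetherian $\kk$-algebra of bounded type. Let $\fa=\fc A+\fb$, where $\fc$ is an ideal of $\kk$ and $\fb$ is split. Then $\rho$ is bijective for all $n$ and all $A^e$-modules $M$.
\end{prop}
\begin{proof}
Let $A'=\Lambda_{\fb}(A)$. Both $A'/\fc^jA'$ and $\hA/\fc^j\hA$ are the $\fb$-adic completion of $A/\fc^jA$. So $A'$ and $\hA$ have the same cochains with values in $M/I^jM$, and hence in $\hM$. By Proposition \ref{prop:key}, it suffices to prove that the cone $C$ of $\K(\bb;A)\to\K(\bb;A')$ is contractible over $\kk$, where $\bb$ generates $\fb$.

Let $A\in\Add(V)$, where $V$ is finitely presented with $r$ generators. Let $(\fb_j)$ be a chain as in the definition of a split ideal, and let $C_j$ be the cone of $\K(\bb;A)\to\K(\bb;A/\fb_j)$. Then $C=\varprojlim C_j$. The terms of $C_j$ lie in $\Add(V)$, and the transition maps are split surjective in each degree.

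Put $L=\Hom_{\kk}(V,A)\subseteq A^r$ and $L_j=\Hom_{\kk}(V,\fb_j)=L\cap\fb_jA^r$. Since $A\to A/\fb_j$ splits, the homology of $\Hom_{\kk}(V,C_j)$ is that of $\K(\bb;L_j)$, shifted by one. Let $Z$ be the module of cycles of $\K(\bb;L)$. Given $j$, choose $s$ with $\fb^s\subseteq\fb_j$. By Artin--Rees, for $j'\gg j$ the cycles of $\K(\bb;L_{j'})$ lie in
\[
\fb^{s+1}Z\subseteq\fb^s\,d\K(\bb;L)\subseteq d\K(\bb;L_j).
\]
So the homology of the tower $\Hom_{\kk}(V,C_j)$ is pro-zero. By Lemma \ref{lem:ghost}, $C_{j'}\to C_j$ is null-homotopic for $j'\gg j$.

For every $\kk$-module $T$, the tower $\Hom_{\kk}(T,C_j)$ therefore has surjective transition maps and pro-zero homology. Its limit $\Hom_{\kk}(T,C)$ is acyclic, so $C$ is contractible.
\end{proof}

\section{Hochschild cohomology and completion}\label{sec:main}

We next treat $\alpha$, in a form which covers both cohomology theories.

\begin{prop}\label{prop:alpha}
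Let $A$ be a noetherian $\kk$-algebra and let $M$ be a noetherian $A^e$-module. Let $X$ be a projective resolution of $A$ over $A^e$, or let $X=\B(A)$ with $A$ of bounded type. If all $H^n\Hom_{A^e}(X,M)$ are finitely generated over $A$, then the maps
\[
\hA\otimes_AH^n\Hom_{A^e}(X,M)\to H^n\Hom_{A^e}(X,\hM)
\]
are bijective.
\end{prop}
\begin{proof}
Let $\be$ generate $I$, and put $Y=\Hom_{A^e}(X,M)$ and $Y'=\Hom_{A^e}(X,\hM)$. In both cases each term of $X$ lies in $\Add(U)$ for some finitely presented $A^e$-module $U$. Let $S=A^e/\Ann(M)$ and $L=\Hom_{A^e}(U,M)$. Since $\Lambda_I(S)$ is flat over the noetherian ring $S$, we have $\Hom_{A^e}(U,\hM)=L\otimes_S\Lambda_I(S)$. By Lemma \ref{lem:cone}, the map from $L$ to this module induces a quasi-isomorphism of Koszul complexes on $\be$. Passing to products, summands and total complexes, we find that $\K(\be;Y)\to\K(\be;Y')$ is a quasi-isomorphism.

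Form $\hA\otimes_AY$ using the left action of $A$. The map $\K(\be;Y)\to\K(\be;\hA\otimes_AY)$ is also a quasi-isomorphism, as $\fa$ kills the homology. Hence the cone of $\hA\otimes_AY\to Y'$ has acyclic Koszul complex.

The cohomology of $Y'$ is derived $e_i$-complete because its terms are. The modules $H^n(\hA\otimes_AY)=\hA\otimes_AH^n(Y)$ are symmetric bimodules, finitely generated over $\hA$. So they are derived $e_i$-complete too. Lemma \ref{lem:nak}(2) shows that the cone is acyclic.
\end{proof}

\begin{thm}\label{thm:ext}
Let $A$ be a noetherian $\kk$-algebra, $\fa$ an ideal and $M$ a noetherian $A^e$-module. Assume that all $\Ext^n_{A^e}(A,M)$ are finitely generated over $A$, as is the case when $A^e$ is noetherian. Then there is a functorial isomorphism \eqref{eq:ext} for all $n$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:alpha}, the left side of \eqref{eq:ext} is $\Ext^n_{A^e}(A,\hM)$. The map $A^e\to S:=\hA\otimes\hA$ is a composite of two base changes of $A\to\hA$, so it is flat. Thus
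\[
\Ext^n_{A^e}(A,\hM)=\Ext^n_S(\hA\otimes_A\hA,\hM).
\]
It remains to prove that $\Ext^*_S(Q,\hM)=0$, where $Q$ is the kernel of $\hA\otimes_A\hA\to\hA$.

As a left $\hA$-module, $Q$ is the cokernel of the section $x\mapsto x\otimes1$. So $\K(\ba\otimes1;Q)$ is quasi-isomorphic to $\hA\otimes_AC$, which is acyclic by Lemma \ref{lem:cone}. If $F$ is a projective resolution of $Q$ over $S$, then $\K(\ba\otimes1;\Hom_S(F,\hM))$ is therefore acyclic. Now apply Lemma \ref{lem:nak}(2).
\end{proof}

The classical theory requires two more results on the bar resolution.

\begin{lem}\label{lem:finite}
If $A$ has bounded type and $A^e$ is noetherian, then $\B(A)$ is homotopy equivalent to a complex of finitely generated $A^e$-modules.
\end{lem}
\begin{proof}
Let $A\in\Add(V)$ with $V$ finitely presented. Let $X$ be a finitely generated $A^e$-module which, as a $\kk$-module, lies in $\Add(W)$ with $W$ finitely presented. The $A^e$-module $\Hom_{\kk}(W,X)$ embeds in some $X^r$, so it has a finite set of generators $\phi_1,\dots,\phi_s$. They define an $A^e$-linear map $\pi\colon A^e\otimes W^s\to X$.

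Every map $W\to X$ has the form $\sum u_i\phi_i$ with $u_i\in A^e$, and so lifts through $\pi$. Since $X\in\Add(W)$, the identity of $X$ lifts as well. So $\pi$ has a $\kk$-linear section. Its kernel is finitely generated over $A^e$ and lies in $\Add(V\otimes V\otimes W)$. Starting from $X=A$ and iterating, we obtain a $\kk$-split resolution of $A$ by finitely generated induced modules.
\end{proof}

\begin{prop}\label{prop:normal}
Let $A$ be flat and finitely presented over $\kk$, with geometrically normal fibres. Then $\B(A)$ is homotopy equivalent to a free resolution of $A$ over $A^e$. Consequently $\HH^n(A/\kk,-)\cong\Ext^n_{A^e}(A,-)$ for all $n$.
\end{prop}
\begin{proof}
View $S=A^e$ as an $A$-algebra through the left factor, and let $J=\ker(S\to A)$. The morphism $\Spec S\to\Spec A$ has the diagonal as a section. It is flat and finitely presented with geometrically reduced fibres. Hence the union $U$ of those connected components of fibres which meet the section is open \cite[15.6.5]{EGA}. The complement of $U$ is closed and disjoint from $V(J)$, so there is $f\in1+J$ with $\Spec S_f\subseteq U$.

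The fibres of $U$ are connected, geometrically normal, and have rational points, so they are geometrically integral. The fibres of $\Spec S_f$ are non-empty open subschemes of these. A flat, finitely presented algebra with geometrically integral fibres is projective as a module (\cite[I.3.3]{RG}, \cite[Tag 05FT]{St}). Thus $S_f$ is projective over $A$.

Let $T$ be an $A$-module, and consider the $S$-modules $E^q=\Ext^q_A(S,T)$. Apply $\Ext_A(-,T)$ to the telescope sequence
\[
0\to\bigoplus_{n\ge0}S\to\bigoplus_{n\ge0}S\to S_f\to0.
\]
We find that $E^q$ is derived $f$-complete for $q\ge1$. By Lemma \ref{lem:nak}(1), the element $1-f\in J$ acts bijectively on it, so $\Ext^*_S(A,E^q)=0$ for $q\ge1$. The spectral sequence $\Ext^p_S(A,E^q)\Rightarrow\Ext^{p+q}_A(A,T)$ now gives $\Ext^p_S(A,E^0)=0$ for $p>0$.

Let $F\to A$ be a free resolution over $S$. We have shown that $\Hom_A(F,T)=\Hom_S(F,E^0)$ is a resolution of $\Hom_A(A,T)$ for every $T$. Hence $F\to A$ is split over $A$, and so over $\kk$. It is thus homotopy equivalent to $\B(A)$.
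\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a noetherian $\kk$-algebra, $\fa$ an ideal and $M$ a noetherian $A^e$-module. Assume one of the conditions (1)--(3) of Theorem \ref{thm:intro}. If $A^e$ is noetherian, then all $\HH^n(A/\kk,M)$ are finitely generated over $A$. Whenever they are all finitely generated, the maps $\alpha$ and $\rho$ are bijective, and give functorial isomorphisms
\[
\Lambda_{\fa}\HH^n(A/\kk,M)\cong\HH^n(\hA/\kk,\hM).
\]
\end{thm}
\begin{proof}
Finite generation follows from Lemma \ref{lem:finite} in cases (1) and (2), and from Proposition \ref{prop:normal} in case (3). The map $\alpha$ is bijective by Proposition \ref{prop:alpha}, combined in case (3) with Proposition \ref{prop:normal}. The map $\rho$ is bijective by Proposition \ref{prop:vertical} in cases (1) and (3), and by Proposition \ref{prop:split} in case (2).
\end{proof}

Theorems \ref{thm:ext} and \ref{thm:main} together prove Theorem \ref{thm:intro}.

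\begin{exa}
Let $A=\kk[t_1,\dots,t_r]$ and $\fa=(t_1,\dots,t_r)$. In \cite[Example 4.14]{Sh1}, the $\Ext$ modules of $\hA$ are computed for noetherian $\kk$, and its classical cohomology for fields. We can now allow any ring $\kk$. The complex $\K(\mathbf{t};A)$ is the direct sum of its homogeneous parts, and $\K(\mathbf{t};\hA)$ is their product. All parts of positive degree are contractible over $\kk$. So Proposition \ref{prop:key} applies, and gives
\[
\HH^n(\hA/\kk,\hA)\cong\HH^n(A/\kk,\hA)\cong\textstyle\bigwedge^n_{\hA}(\hA^r).
\]
\end{exa}

\begin{exa}\label{exa:F}
Let $A$ be a noetherian $\mathbb{F}_p$-algebra which is finite over $A^p$. Dundas and Morrow \cite{DM}, in their work on continuity of Hochschild homology, show that the modules $\HH_n(A/\mathbb{F}_p,A)$ are finitely generated. For an $A$-module $M$, the cochain complex is $\Hom_A(-,M)$ applied to the Hochschild chain complex, which consists of free $A$-modules. So $\HH^n(A/\mathbb{F}_p,M)$ is finitely generated if $M$ is. Hence \eqref{eq:hh} holds for all ideals of $A$ and all finitely generated $A$-modules, although $A^e$ need not be noetherian.
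\end{exa}

\section{Counterexamples and the base ring}\label{sec:sharp}

We begin with the example from the introduction.

\begin{exa}
The group ring in question is $A=\Z[y]/(y^2-2y)$, and $\fa=(y)$. Hence $\hA=\Z\oplus\Z_2y$, where $\Z_2$ denotes the $2$-adic integers. We use normalized cochains.

A cochain of $A$ is determined by its value at $(y,\dots,y)$. On these values the differential is $2y-2$ in odd degrees and $0$ in even degrees. As $y-1$ is a unit, $\HH^2(A/\Z,A)=A/2A$. This module is $\fa$-adically complete of order $4$.

A normalized cochain of $\hA$ of degree $n\ge1$ is a multi-additive map $(\Z_2y)^n\to\hA$. Since $\Z_2$ is $3$-divisible, it takes values in $\Z_2y$. Additive endomorphisms of $\Z_2$ are scalars, so the cochain is again determined by its value at $(y,\dots,y)$, which may be any element of $\Z_2y$. There $2y-2$ acts as $2$, and so $\HH^2(\hA/\Z,\hA)=\Z/2$.
\end{exa}

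The next two results use the following observation. Suppose $t\in\kk$, $\bigcap_jt^jM=0$, and $L=tL$ is a $\kk$-submodule of an algebra. Then every cochain with values in $M$ vanishes as soon as one argument lies in $L$.

\begin{prop}\label{prop:free}
Let $\kk$ be noetherian, let $R$ be a $\kk$-algebra of finite type, and let $M$ be a quotient of $R$ which is a domain. Suppose there are $t\in\kk$ and $u\in R$ such that neither $t$ nor $1-tu$ is a unit in $M$. Then there is a free $\kk$-algebra $A$ of finite type, with an ideal $\fa$ such that $A/\fa\cong R$, for which
\[
\rho\colon\HH^2(\hA/\kk,M)\to\HH^2(A/\kk,M)
\]
is not surjective. If $R=\kk[x]$, we can arrange that its source is zero.
\end{prop}
\begin{proof}
Write $R=P/J$ with $P$ a polynomial ring, lift $u$ to $P$, and put
\[
g=1-tu,\qquad A=P[y]/(y^2-gy),\qquad\fa=JA+yA.
\]
The unit $1-y$ of $\hA$ acts on $y\hA$ as $tu$, so $y\hA=ty\hA$. By Krull's intersection theorem, $\bigcap t^jM=0$. So cochains of $\hA$ with values in $M$ vanish when an argument lies in $y\hA$. If $R=P=\kk[x]$, this gives $\HH^2(\hA/\kk,M)=\HH^2(\kk[x]/\kk,M)=0$.

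For $p,q,p',q'\in P$, let $c(p+qy,p'+q'y)$ be the image of $qq'$ in $M$. This is the cocycle of the extension of $A$ by $M$ in which $y^2-gy=1\in M$. Suppose $c=\rho(c')+\delta\phi$. Evaluating at $(g,y)$ and at $(y,y)$ gives
\[
0=g\phi(y)-\phi(gy),\qquad 1=-\phi(gy).
\]
Then $g$ is a unit in $M$, a contradiction.
\end{proof}

\begin{prop}\label{prop:flat}
Let $\kk$ be noetherian and not artinian. There are a flat $\kk$-algebra $A$ of finite type with geometrically reduced fibres, a maximal ideal $\fa$ and a cyclic $A$-module $M$ such that $\HH^2(A/\kk,M)=0$ and $\HH^2(\hA/\kk,\hM)\ne0$.
\end{prop}
\begin{proof}
Choose a non-maximal prime $\fp$ of $\kk$, and $t\in\kk$ whose image in $\kk/\fp$ is a nonzero non-unit. Put
\[
g=1-tx,\qquad A=\kk[x,y]/(gy),\qquad M=A/(\fp,y)=(\kk/\fp)[x].
\]
As a $\kk$-module, $A=\kk[x]\oplus\bigoplus_{i\ge1}\kk[t^{-1}]y^i$, which is flat. Each fibre is a line or two lines meeting transversally. Since $yA=tyA$, we have $\HH^2(A/\kk,M)=\HH^2(\kk[x]/\kk,M)=0$.

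Let $\fa$ be a maximal ideal containing $\fp$, $y$ and $g$. Then $\hM$ is a local ring in which $t$ is a unit. So $\HH^2(A/\kk,\hM)=\HH^2(A'/\kk',\hM)$, where $\kk'=\kk[t^{-1}]$ and $A'=A[t^{-1}]=\kk'[g,y]/(gy)$. Push out the extension $\kk'[g,y]/(gy)^2$ of $A'$ along the map $(gy)/(gy)^2\to\hM$ sending $gy$ to $1$. The result is $\kk'$-split, because $A'$ is free over $\kk'$. An algebra section would give $m,m'\in\hM$ with $1+gm+ym'=0$. This is impossible, as $g,y\in\fa$. So $\HH^2(A/\kk,\hM)\ne0$, and Theorem \ref{thm:point} completes the proof.
\end{proof}

In particular, ``normal'' cannot be weakened to ``reduced'' in Theorem \ref{thm:intro}(3).

\begin{prop}\label{prop:nonflat}
Let $\kk$ be artinian and not a principal ideal ring. There are a $\kk$-algebra $A$ of finite type, a maximal ideal $\fa$ and a cyclic $A$-module $M$ such that the $\hA$-modules $\Lambda_{\fa}\HH^2(A/\kk,M)$ and $\HH^2(\hA/\kk,\hM)$ are not isomorphic.
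\end{prop}
\begin{proof}
Cochains of an algebra over a quotient of $\kk$ are the same over either base. So we may assume that $\kk$ is local with residue field $F$, and that its maximal ideal $\fn$ has square zero and an $F$-basis $\epsilon_1,\epsilon_2$. Put
\[
P=\kk[y],\qquad X=P/(\epsilon_2-y\epsilon_1),\qquad M=P/(\epsilon_1-y\epsilon_2).
\]
Let $A=P\oplus X$ with $X^2=0$, let $XM=0$, and let $\fa=(\fn,y-1,X)$. Let $N$ be $M$ or $\hM$. Then $N/\fn N$ is $F[y]$ or $F[[y-1]]$ respectively, and multiplication by $\epsilon_2$ maps it bijectively onto $\fn N$.

The complex $\Hom_{\kk}(A^{\otimes\bullet},N)$ decomposes according to the number $w$ of arguments in $X$. We compute the contributions to degree two.
\begin{itemize}
\item For $w=0$ we get $\HH^2(P/\kk,N)=0$.
\item For $w=1$ the summand is $\Hom_{P^e}(\B(P)\otimes_PX\otimes_P\B(P),N)$, shifted by one. Replace $\B(P)$ by the homotopy equivalent complex $\K(y\otimes1-1\otimes y;P^e)$. We obtain the Koszul cochain complex of the pair of operators $(\theta,-\theta)$ on $\Hom_{\kk}(X,N)$, where $(\theta\phi)(\xi)=y\phi(\xi)-\phi(y\xi)$. The contribution is $\ker\theta\oplus\coker\theta$, and $\ker\theta=\Hom_P(X,N)$.
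\item For $w=2$ there are no coboundaries, and the cocycles form the module $\Hom_P(X\otimes_PX,N)=\Hom_P(X,N)$.
\end{itemize}
Now $\Hom_P(X,N)$ is the annihilator of $(1-y^2)\epsilon_2$ in $N$, which is $\fn N$. Therefore
\[
\HH^2(A/\kk,N)\cong(\fn N)^{\oplus2}\oplus\coker\theta .
\]

For $\phi\in\Hom_{\kk}(X,N)$, let $\bar\phi$ be its composite with $N\to N/\fn N$. Applying $\phi$ to the relation $\epsilon_2\xi=\epsilon_1y\xi$ gives
\[
\bar\phi(\xi)=y\,\bar\phi(y\xi)\qquad\text{for all }\xi\in X.
\]
If $N=M$, this forces $\bar\phi(\xi)\in\bigcap y^jF[y]=0$. So $\Hom_{\kk}(X,M)=\Hom_F(F[y],\fn M)$. Here $\theta$ is surjective, since $\theta\phi=\psi$ can be solved recursively for $\phi(y^j)$.

If $N=\hM$, then $y$ is invertible, and $\overline{\theta\phi}(1)=(y-y^{-1})\bar\phi(1)$ is a non-unit for every $\phi$. On the other hand, $y\mapsto y^{-1}$ defines a $\kk$-algebra map $\psi\colon X\to\hM$, and $\bar\psi(1)=1$. So $\coker\theta\ne0$.

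By Theorem \ref{thm:point}, $\HH^2(\hA/\kk,\hM)$ is thus the direct sum of $\Lambda_{\fa}\HH^2(A/\kk,M)=(\fn\hM)^{\oplus2}$ and a nonzero module. A noetherian module is not isomorphic to a proper direct summand of itself, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
All enveloping algebras in the statement are noetherian. If $\kk$ is artinian, every $A/\fa$ is vertical and every flat module is projective. If $\kk$ is moreover a principal ideal ring, every module is a direct sum of cyclic modules \cite{CK}. There are finitely many of these up to isomorphism, so every module has bounded type. Thus case (1) of Theorem \ref{thm:main} gives all the sufficiency statements.

Suppose $\kk$ is not artinian. Choose $\fp$ and $t$ as in the proof of Proposition \ref{prop:flat}. Proposition \ref{prop:free}, with $R=\kk[x]$, $M=(\kk/\fp)[x]$ and $u=x$, gives a free algebra for which \eqref{eq:hh} fails. This proves (2), and with Proposition \ref{prop:nonflat} it proves (1).

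For (3), suppose $R$ is not vertical. Choose primes $\fp\subseteq\fq$ of $R$ and $t\in\kk$ with image in $\fq\setminus\fp$. Then $t$ is a nonzero non-unit of the Jacobson domain $M=R/\fp$. The Jacobson radical of $M$ is zero, so $1-tu$ is a non-unit in $M$ for some $u$. Apply Proposition \ref{prop:free}.
\end{proof}

\begin{rem}
By Propositions \ref{prop:flat} and \ref{prop:nonflat}, part (1) and the flat case of part (2) remain true if only maximal ideals and cyclic $A$-modules are considered. In (1) and (2), the counterexamples rule out any isomorphism \eqref{eq:hh} of $\hA$-modules, natural or not.
\end{rem}

Our last two examples show that smoothness does not replace the condition on the ideal, and that finite generation cannot be dropped from Theorems \ref{thm:ext} and \ref{thm:main}.

\begin{exa}
Let $\kk=\mathbb{Q}[u,v]$ and $A=\kk[x_1,x_2]$. Put
\[
\fa_1=(x_1,x_2),\quad\fa_2=(x_1-u,x_2-v),\quad\fa=\fa_1\cap\fa_2,\quad M=A/\fa_1\otimes A/\fa_2 .
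\]
As a $\kk$-module, $M=\hM\cong\kk$. The Koszul resolution of the diagonal gives $\HH^2(A/\kk,M)=\kk/(u,v)=\mathbb{Q}$. We claim that $\HH^n(\hA/\kk,M)=0$ for all $n$.

Let $L$ be a $\kk$-module which is separated and complete for a descending chain of submodules $L_j$. Then every linear map $\phi\colon L\to\kk$ kills some $L_j$; we recall S\k{a}siada's argument \cite{Sa}. Otherwise, pick $z_j\in L_j$ with $\phi(z_j)\ne0$, and $n_1<n_2<\cdots$ with $u^{n_j}\phi(z_j)\notin u^{n_{j+1}}\kk$. The values $\phi(\sum_{j\in\Sigma}u^{n_j}z_j)$, for sets $\Sigma$ of positive integers, are pairwise distinct. But $\kk$ is countable.

Let $A'=\Lambda_{\fa_1}(A)\times\Lambda_{\fa_2}(A)$. By Artin--Rees, $\hA=\varprojlim A/(\fa_1^j\cap\fa_2^j)$. In the exact sequence
\[
0\to A/(\fa_1^j\cap\fa_2^j)\to A/\fa_1^j\times A/\fa_2^j\to A/(\fa_1^j+\fa_2^j)\to0
\]
the last term has finite length over $\kk$. So it is killed by $\Hom_{\kk}(-,\kk)$ and $\Ext^1_{\kk}(-,\kk)$. Passing to the colimit over $j$ shows that $\Hom_{\kk}(A',\kk)\to\Hom_{\kk}(\hA,\kk)$ is bijective. Applying this to one argument at a time, we see that $A'$ and $\hA$ have the same cochains with values in $M$. Finally, the idempotent $(1,0)\in A'$ acts on $M$ as $1$ on the left and as $0$ on the right. The two actions agree on cohomology, so $\HH^*(A'/\kk,M)=0$.
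\end{exa}

\begin{exa}
Let $\kk=\mathbb{C}$, $A=\mathbb{C}[[t]][x]$ and $\fa=(1-tx)$. A $\kk$-derivation of $A$ killing $t$ and $x$ takes values in $\bigcap t^jA=0$. So $\HH^1(A/\kk,A)$ is free on $\partial_t$ and $\partial_x$, and its completion is $\hA^2$. However, $\hA=\mathbb{C}((t))[[1-tx]]$, and $\mathbb{C}((t))$ has infinite transcendence degree over $\mathbb{C}$. Extending derivations of $\mathbb{C}((t))$ coefficientwise, we see that $\HH^1(\hA/\kk,\hA)$ has infinite rank. Thus \eqref{eq:ext} and \eqref{eq:hh} both fail for this noetherian algebra over a field. By Example \ref{exa:F}, both hold if $\mathbb{C}$ is replaced by $\mathbb{F}_p$.
\end{exa}

\begin{thebibliography}{EGA}

\bibitem[Ba]{Ba} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem[BF]{BF} R.-O. Buchweitz and H. Flenner, \emph{Power series rings and projectivity}, Manuscripta Math. \textbf{119} (2006), 107--114.

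\bibitem[CK]{CK} I. S. Cohen and I. Kaplansky, \emph{Rings for which every module is a direct sum of cyclic modules}, Math. Z. \textbf{54} (1951), 97--101.

\bibitem[DM]{DM} B. I. Dundas and M. Morrow, \emph{Finite generation and continuity of topological Hochschild and cyclic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 201--238.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966), 5--255.

\bibitem[Ga]{Ga} Y. Gao, \emph{Solid categorical completion and Serre duality}, arXiv:2611.39426.

\bibitem[Ho1]{Ho1} G. Hochschild, \emph{On the cohomology groups of an associative algebra}, Ann. of Math. \textbf{46} (1945), 58--67.

\bibitem[Ho2]{Ho2} G. Hochschild, \emph{Relative homological algebra}, Trans. Amer. Math. Soc. \textbf{82} (1956), 246--269.

\bibitem[Ke]{Ke} G. M. Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

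\bibitem[PSY]{PSY} M. Porta, L. Shaul and A. Yekutieli, \emph{On the homology of completion and torsion}, Algebr. Represent. Theory \textbf{17} (2014), 31--67.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Sa]{Sa} E. S\k{a}siada, \emph{Proof that every countable and reduced torsion-free abelian group is slender}, Bull. Acad. Polon. Sci. \textbf{7} (1959), 143--144.

\bibitem[Sh1]{Sh1} L. Shaul, \emph{Hochschild cohomology commutes with adic completion}, Algebra Number Theory \textbf{10} (2016), 1001--1029.

\bibitem[Sh2]{Sh2} L. Shaul, \emph{Completion and torsion over commutative DG rings}, Israel J. Math. \textbf{232} (2019), 531--588.

\bibitem[St]{St} The Stacks Project, \url{https://stacks.math.columbia.edu}.

\bibitem[We]{We} C. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

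\end{thebibliography}

\end{document}
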